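\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Int{\operatorname{Int}}
\def\Fix{\operatorname{Fix}}
\def\dist{\operatorname{dist}}
\def\htop{h_{\mathrm{top}}}

\begin{document}

\title[Commuting interval maps]{Maps commuting with a smooth or piecewise monotone interval map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37E05, 54H25, 37B40, 37B45}
\keywords{commuting maps, Ritt's theorem, common fixed point, zigzag, monotone pull-back}

\begin{abstract}
We study arbitrary continuous maps $g$ which commute with a given $C^\infty$ or piecewise monotone interval map $f$. When $f$ is locally eventually onto and $g$ is not constant, we prove an analogue of Ritt's theorem on commuting polynomials: either the two maps have a common iterate, or they are simultaneous factors of two open tent maps. We deduce, with no assumption on the dynamics of $f$ and no regularity of $g$, that $f$ and $g$ always have a common fixed point. The proofs compare the short zigzags of $g$ with those of the iterates of $f$.
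\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Ritt proved \cite{Ritt} that two commuting non-linear polynomials have a common iterate, apart from exceptions coming from power maps and Chebyshev polynomials. In the 1950s Dyer, Shields, Dubins and Isbell asked whether two commuting continuous maps of $I=[0,1]$ must at least have a common fixed point. Boyce \cite{Boyce} and Huneke \cite{Huneke} found counterexamples. The problem then became to find conditions under which the conclusion holds; see the question in \cite[Section~1]{AM} and the surveys \cite{McDowell,Brown}. Its strongest form, and the one we study, restricts only \emph{one} of the two maps. Given a map $f$ of a familiar kind, what are the continuous maps commuting with it, and does each of them fix a fixed point of $f$?

A \emph{zigzag} of a map is an interval which is mapped onto another one, ends to ends and interior to interior, but not injectively. Its \emph{size} is the length of the image. The following notion is due to Anu\v si\'c and \v Cin\v c \cite{AC}.

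\begin{definition}
A map $f\colon I\to I$ is \emph{long-zigzag} if the sizes of the zigzags of all its iterates are bounded away from zero.
\end{definition}

They show that piecewise monotone, locally eventually onto (\emph{leo}) maps are long-zigzag. They use this to pull short intervals back monotonically, and so to find arcs in inverse limits. We apply the same mechanism to commuting maps. Suppose that $g$ commutes with $f$ and has a short zigzag, and pull this zigzag back along a monotone branch of $f^n$. Either we find a rescaled zigzag of $g$, or the zigzag is supplied by $f^n$. The first case cannot occur at all scales, because $g$ turns out to be Lipschitz in suitable coordinates. The second is impossible for a long-zigzag map. A smooth map may have arbitrarily short zigzags, but it cannot supply as many as the iterates of $g$ would need. This leads to two results.

{\bf (1) Classification of commuting maps.} Maps commuting with an open map were studied by Baxter and Joichi \cite{BJ} and by Folkman \cite{Folkman}, and certain piecewise linear pairs by Plakhotnyk \cite{Pl}. Anu\v si\'c and Mouron \cite{AM} describe the pairs of piecewise monotone maps which satisfy the stronger relation $f\circ g^{-1}=g^{-1}\circ f$. We assume only commutativity, and only continuity of $g$. Let $T_k(x)=\dist(kx,2\Z)$ be the open tent map with $k$ laps, which is conjugate to a Chebyshev polynomial.

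{\bf Theorem~\ref{thm:ritt}.} Let $f$ be a leo map which is $C^\infty$ or piecewise monotone, and let $g$ be a non-constant continuous map commuting with $f$. Then either $g^m=f^n$ for some $m\geq1$, $n\geq0$, or a single continuous surjection semi-conjugates two maps of the form $T_k$ or $1-T_k$ to $f$ and to $g$, respectively. If $f$ is piecewise monotone, then so is $g$.

{\bf (2) Common fixed points.} A map $f$ is known to share a fixed point with every commuting map if it is open (Joichi \cite{Joichi} and Folkman \cite{Folkman}, extending Cohen \cite{Cohen}), or if its periodic points are severely restricted \cite{ChuMoyer,Cano}. Strongly commuting piecewise monotone maps have a common fixed point by \cite{AM}. Schwartz \cite{Schwartz} proved in 1965 that if $f$ is $C^1$, then some fixed point of $f$ is \emph{periodic} for $g$. We show that for $C^\infty$ maps the period can be taken to be one, and that the same holds for all piecewise monotone maps.

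{\bf Theorem~\ref{thm:fixed}.} Let $f\colon I\to I$ be $C^\infty$ or piecewise monotone. Then every continuous map commuting with $f$ has a common fixed point with $f$.

The smooth map may have infinitely many critical points, and they may be flat. To our knowledge the theorem is new even for polynomials $f$. We do not settle the case of finite smoothness; see Question~\ref{q:finite}.

Besides the idea from \cite{AC}, we use several older ones. Passing to the linearizing parametrization at a common periodic point goes back to Julia \cite{Julia}. The finiteness of the relevant set of fixed points is in the spirit of \cite{Schwartz}. The periodicity argument in Section~\ref{sec:ritt} follows Krebs' proof of Cobham's theorem \cite{Krebs}, and the loop counting in the appendix is in the tradition of Hofbauer and Buzzi \cite{Buzzi}.

The paper is organized as follows. After the preliminaries, in Section~\ref{sec:zigzags} we choose coordinates for $f$ and bound its short zigzags. In Section~\ref{sec:rays} we show that a commuting map is linear on an unstable ray of $f$. Theorems~\ref{thm:ritt} and~\ref{thm:fixed} are proved in Sections~\ref{sec:ritt} and~\ref{sec:fixed}. The construction of the coordinates in the smooth case is more technical and is given in Appendix~\ref{app}.

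\section{Preliminaries and notation}\label{sec:prel}

A \emph{map} is a continuous function $I\to I$, not necessarily onto, and $fg$ denotes composition. Unless stated otherwise, an \emph{interval} is compact and non-degenerate, and $|J|$ is its length. Two intervals \emph{overlap} if their interiors meet. \emph{Smooth} means $C^\infty$. A map is \emph{piecewise monotone} if $I$ is a finite union of intervals on which it is monotone, not necessarily strictly. Maximal intervals of monotonicity are called \emph{laps}. A map $f$ is \emph{leo} if for every interval $J$ there is $n$ with $f^n(J)=I$. By compactness, $n$ can be chosen to depend only on a lower bound for $|J|$. We call $f$ a \emph{monotone factor} of $F$ if $\varphi F=f\varphi$ for a non-decreasing surjective map $\varphi$.

Let $u$ be a continuous real function. A \emph{crossing} of an interval $K$ by $u$ is a minimal interval $J$ with $u(J)=K$. Distinct crossings of $K$ do not overlap, and every interval whose image contains $K$ contains a crossing. We write $N(u,J,K)$ for the number of crossings of $K$ contained in $J$. A crossing on which $u$ is injective is a \emph{branch} over $K$; the other crossings are the zigzags. A branch of $f^n$ is said to have \emph{order} $n$. The following is immediate from minimality (compare \cite[Observation~3.2]{AC}).

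\begin{observation}\label{obs:cross}
If $J$ is a crossing of $K$ by $uv$, then $J$ is a crossing of $v(J)$ by $v$, and $v(J)$ is a crossing of $K$ by $u$. Moreover, for all intervals $J,K,L$,
$$N(uv,J,K)\geq N(v,J,L)\,N(u,L,K).$$
\end{observation}

A \emph{monotone pull-back} of $J_0\ni x_0$ along a backward orbit $(x_0,x_1,\ldots)$ is a sequence of intervals $J_n\ni x_n$ such that $f$ maps $J_{n+1}$ homeomorphically onto $J_n$.

A Lipschitz function $u$ \emph{has slope} $s>0$ if $|u'|=s$ almost everywhere. It is then affine on every interval on which it is injective. The \emph{tail entropy} of $f$ is $h^*(f)=\lim_{\eps\to0}h^*(f,\eps)$, where
$$h^*(f,\eps)=\sup_x\htop\big(f,\{y:|f^n(y)-f^n(x)|\leq\eps\text{ for all }n\geq0\}\big).$$
We use three known facts.
\begin{itemize}
\item[(F1)] If $N(f^n,J,J)=M\geq1$, then the entropy of $f$ on the set of points whose $f^n$-orbit stays in $J$ is at least $\frac1n\log M$ (see \cite{Ruette}).
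\item[(F2)] Tail entropy vanishes for piecewise monotone maps \cite{MS} and for smooth maps (Buzzi \cite{Buzzi}, using Yomdin's theorem). Its vanishing passes to closed invariant subsets and to finite-to-one factors \cite{Led1}. It implies the existence of an ergodic measure of maximal entropy \cite{Mis}.
\item[(F3)] If $v$ is Lipschitz, then $v'=0$ almost everywhere on the preimage of any null set. Hence $|(uv)'|=s|v'|$ almost everywhere if $u$ has slope $s$ (see \cite{SV}).
\end{itemize}

\section{Zigzags in piecewise monotone and smooth maps}\label{sec:zigzags}

In this section we collect the properties which our two classes of maps share. Monotone factors are included because they appear in Section~\ref{sec:fixed}.

\begin{definition}\label{def:model}
A leo map $f$ is a \emph{model map} if the following hold.
\begin{itemize}
\item[(M1)] $f$ has slope $s>1$.
\item[(M2)] There is an interval $K$ such that almost every point lies in branches over $K$ of arbitrarily large order.
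\item[(M3)] There is $c>0$ such that, for every interval $J$, we have $N(f^n,J,I)\geq c|J|s^n$ for all sufficiently large $n$.
\item[(M4)] $h^*(f)=0$.
\item[(M5)] $\Fix(f)$ is finite. Each $q\in\Fix(f)$ lies in an interval $A_q$ on which $f^2$ is strictly increasing, and into which $f^2$ maps a neighbourhood of $q$.
\end{itemize}
\end{definition}

The interval $A_q$ may lie on one side of $q$, and it can be taken arbitrarily short.

\begin{lemma}\label{lem:tame}
Let $f$ be a monotone factor of a smooth or piecewise monotone map $F$. Assume that $\inf_n|f^n(J)|>0$ for every interval $J$, and that no iterate of $f$ is the identity on an interval. Then (M4) and (M5) hold, and $f^2$ moves every point of $A_q\setminus\{q\}$ away from $q$.
\end{lemma}

\begin{proof}
The map $f$ is constant on no interval. No iterate of $f$ maps an interval injectively into itself. Otherwise its square would be increasing there and, not being the identity, would attract a subinterval to a fixed point. Once $A_q$ is found, this gives the last assertion. It also shows that $q$ is isolated in $\Fix(f)$, since nearby fixed points lie in $A_q$. So it suffices to prove (M4) and to construct $A_q$.

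If $F$ is piecewise monotone, then so is $f$, and (M4) follows from (F2). The map $f$ acts on the set of (at most two) sides of $q$, and $f^2$ fixes each side in the image of this action. Let $A_q$ be the union of short one-sided neighbourhoods of $q$ on these sides.

Now let $F$ be smooth and $\varphi F=f\varphi$. Let $\Sigma$ be the closed set of points near which $\varphi$ is not constant. Since $f$ is constant on no interval, $F(\Sigma)\subset\Sigma$. The map $\varphi\colon\Sigma\to I$ is onto and at most two-to-one, so (F2) gives (M4).

Let $q\in\Fix(f)$ and $Y=\Sigma\cap\varphi^{-1}(q)$. Then $F(Y)\subset Y$, and $F^2$ fixes each $z\in F(Y)$. We claim that $(F^2)'(z)>0$. If the derivative vanished, $z$ would attract a neighbourhood, and the $\varphi$-image of this neighbourhood would be an interval with shrinking iterates. If $\varphi^{-1}(q)$ is a point, the derivative is $F'(z)^2$. If $\varphi^{-1}(q)$ is an interval and the derivative were negative, $F^2$ would map the outer side of $z$ into $\varphi^{-1}(q)$, and $f^2$ would be constant on an interval. This proves the claim.

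Take short neighbourhoods $V_z$ on which $F^2$ is increasing, and put $A_q=\bigcup_{z\in F(Y)}\varphi(V_z)$. The map $F^2$ sends a neighbourhood of $Y$ into $\bigcup V_z$, and $\varphi$ sends it onto a neighbourhood of $q$. So $A_q$ is as required.
\end{proof}

\begin{theorem}\label{thm:model}
If a monotone factor of a smooth or piecewise monotone map is leo, then it is conjugate to a model map.
\end{theorem}

\begin{proof}
Denote the factor by $f$. Lemma~\ref{lem:tame} gives (M4) and (M5), which are invariant under conjugacy. The smooth case is completed in Appendix~\ref{app}, so let $f$ be piecewise monotone. By Parry's theorem \cite{Parry} we may assume that $f$ is piecewise linear with slope $s>1$.

Choose $k$ with $s^k>2$, let $\delta$ be the length of the shortest lap of $f^k$, and let $\ell_n$ be the number of laps of $f^{kn}|_J$. The lengths of the images of these laps add up to $s^{kn}|J|$. An interval $B$ overlaps at most $2+|B|/\delta$ laps of $f^k$. Hence
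$$\ell_{n+1}\leq2\ell_n+s^{kn}|J|/\delta,$$
and so $\ell_n\leq C|J|s^{kn}$ for large $n$, with $C$ independent of $J$. The images shorter than $1/(2C)$ therefore account for at most half of the total length. So at least $s^{kn}|J|/2$ images have length at least $1/(2C)$, and a fixed iterate of $f$ maps each of them onto $I$. Since $N(f^n,J,I)$ is non-decreasing in $n$, (M3) follows.

We now use that $f$ is long-zigzag, and recall the argument from \cite{AC}. Let $\eps$ be the least length of the image of a lap of $f$. Let $J$ be a zigzag of $f^n$, and let $j<n$ be largest such that $f$ is not injective on $f^j(J)$. By Observation~\ref{obs:cross}, $f^j(J)$ is a zigzag of $f$. It thus contains two turning points, and hence a lap. The remaining iterates expand, so $|f^n(J)|\geq\eps$.

Fix an interval $K$ with $|K|<\eps$. Every crossing of $I$ by $f^n$ contains a crossing of $K$, which must be a branch, of length $s^{-n}|K|$. By (M3), for large $n$ these branches fill a proportion at least $c|K|$ of any given interval. The same then holds for the set of points lying in branches of arbitrarily large order. The Lebesgue density theorem gives (M2).
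\end{proof}

The next lemma replaces the long-zigzag property for general model maps. It says that an iterate cannot oscillate very often inside a short interval.

\begin{lemma}\label{lem:few}
Let $f$ be a model map. For every $\eta>0$ there is $\eps>0$ such that, whenever $B,D$ are intervals with $|f^n(B)|<\eps$ and $f^j(D)=I$, we have $N(f^n,B,D)\leq e^{\eta(n+j)}$.
\end{lemma}

\begin{proof}
Choose $\eps_1$ with $h^*(f,\eps_1)\leq\eta$. Since $f$ is leo, there is $\eps>0$ such that all iterates of every interval of length at least $\eps_1$ have length at least $\eps$. Take $D'\subset D$ with $f^j(D')=B$. Then $|f^{n+j}(D')|<\eps$, so $|f^i(D')|<\eps_1$ for $0\leq i\leq n+j$. Thus any two points whose $f^{n+j}$-orbits stay in $D'$ remain $\eps_1$-close forever. Since $N(f^{n+j},D',D')\geq N(f^n,B,D)$, the claim follows from (F1).
\end{proof}

\section{Commuting maps and unstable rays}\label{sec:rays}

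Throughout this section $f$ is a model map and $g$ is a non-constant map commuting with it. The interval $g(I)$ is $f$-invariant, so $g$ is onto. Fix $\kappa>0$ such that $g$ maps no interval shorter than $\kappa$ onto $I$.

\begin{lemma}\label{lem:slope}
The map $g$ is Lipschitz and has slope $t$ for some $t\geq1$.
\end{lemma}

\begin{proof}
Let $J$ be an interval. By (M3), for large $n$,
$$N(gf^n,J,I)=N(f^ng,J,I)\geq c|g(J)|s^n.$$
Each of these crossings has an $f^n$-image of length at least $\kappa$, and so has length at least $\kappa s^{-n}$. Thus $|J|\geq c\kappa|g(J)|$, and $g$ is Lipschitz.

If $J$ is a branch of $f^n$ over $K$, then $|J|=s^{-n}|K|$, and (F3) gives
$$\int_K|g'|=\int_J|(gf^n)'|=\int_J|(f^ng)'|=s^n\int_J|g'|.$$
So the average of $|g'|$ over $J$ equals its average $t$ over $K$. By (M2) and the Lebesgue differentiation theorem, $|g'|=t$ almost everywhere. Finally, $t\geq1$ because $g$ is onto.
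\end{proof}

\begin{lemma}\label{lem:branch}
There is $m\in\N$ such that for every $k\geq1$ the map $g^k$ is injective on some interval $Z_k$ with $f^{mk}(Z_k)=I$.
\end{lemma}

\begin{proof}
We first show that $g$ has a branch over $K$. By (M2), (F3) and Lemma~\ref{lem:slope}, there is $x\in(0,1)$ such that $g'(x)=\pm t$ and $g(x)$ lies in a branch $B_n$ of $f^n$ over $K$ for infinitely many $n$. Within distance $O(|B_n|)$ of $x$, the map $g$ differs from its tangent by $o(|B_n|)$. So for large $n$ there is a crossing $J_n$ of $B_n$ by $g$ in this range, and $|J_n|=(1+o(1))|B_n|/t$.

Let $\psi_n\colon I\to I$ be $f^n$ composed with an affine parametrization of $J_n$. The maps $\psi_n$ are uniformly Lipschitz. Since $gf^n=f^ng$ and $f^n$ is affine on $B_n$, the map $g\psi_n$ is within $o(1)$ of an affine bijection $I\to K$. If $\psi$ is a limit of a subsequence, then $g\psi$ is a bijection onto $K$. Hence $\psi(I)$ is a branch of $g$ over $K$.

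Applying this to $g^k$, we get a branch $Z_k$ of $g^k$ over $K$. Choose $m_0$ such that $f^{m_0}$ maps $K$, and every interval of length at least $\kappa$, onto $I$. If $f^a(g(J))=I$, then $|f^a(J)|\geq\kappa$, and so $f^{a+m_0}(J)=I$. Starting from $f^{m_0}(g^k(Z_k))=I$ and using this $k$ times gives $f^{m_0(k+1)}(Z_k)=I$. Take $m=2m_0$.
\end{proof}

We next parametrize the unstable sets of the fixed points. Let $q\in\Fix(f)$. By (M1) and (M5), $f^2(q+x)=q+s^2x$ whenever $q+x\in A_q$. The set
$$W_q=\bigcup_{n\geq0}s^{2n}(A_q-q)$$
is $\R$ or a closed half-line. A closed half-line in $W_q$ starting at $0$ is called a \emph{ray}. We regard the sets $W_q$ as disjoint, and there are finitely many rays. For $x\in W_q$ put
$$P_q(x)=f^{2n}(q+s^{-2n}x),$$
which is independent of $n$ once $n$ is large. The function $P_q$ is $1$-Lipschitz, and $P_q(x)=q+x$ on $A_q-q$. In the language of \cite{AC}, $W_q$ is the union of the arcs in $\underleftarrow{\lim}\{I,f^2\}$ which come from pulling $A_q$ back monotonically along $(q,q,\ldots)$, and $P_q$ is the first projection.

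Let $\gamma$ be any non-constant map commuting with $f$, and put $p=\gamma(q)\in\Fix(f)$. For small $x\in W_q$ we have $\gamma(q+x)=f^2\gamma(q+s^{-2}x)\in A_p$. Therefore $\gamma(q+s^2x)-p=s^2(\gamma(q+x)-p)$. So the germ of $x\mapsto\gamma(q+x)-p$ extends uniquely to a function $\tilde\gamma\colon W_q\to W_p$ with
\begin{equation}\label{eq:lift}
\tilde\gamma(s^2x)=s^2\tilde\gamma(x),\qquad P_p\,\tilde\gamma=\gamma P_q .
\end{equation}
The function $\tilde\gamma$ has the same slope as $\gamma$. The construction respects composition, and $\tilde f^2(x)=s^2x$.

\begin{theorem}\label{thm:ray}
There is a ray on which $\tilde g^k$ is linear for every $k\geq1$.
\end{theorem}

\begin{proof}
Assume the contrary. We show that $g$ then produces more oscillations than Lemma~\ref{lem:few} allows.

\emph{Step 1: $g$ stretches less than its slope.} If $\tilde g^k$ is linear on a ray, then all lower iterates are injective, and hence linear, on it. So some iterate of $\tilde g$ is linear on no ray, and we replace $g$ by this iterate. An equality $|\tilde g(x)|=t|x|$ with $x\neq0$ would make $\tilde g$ linear between $0$ and $x$, and by \eqref{eq:lift} on a whole ray. By \eqref{eq:lift} and compactness, there is $0<\rho<t$ with $|\tilde g(x)|\leq\rho|x|$ on all the sets $W_q$.

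Fix $q$ and put $A=A_q$. Choose $l$ with $c|A|t^l\geq4\rho^l$. Cut $A$ into finitely many intervals whose $g^l$-images have total length at least $t^l|A|/2$. By (M3), $N(f^ng^l,A,A)\geq c|A|t^ls^n/2$ for large $n$. Fix a large even $n$, and put $H=f^ng^l$ and $\lambda=\rho^ls^n>1$. Then
$$N(H,A,A)\geq2\lambda,\qquad|\tilde H(x)|\leq\lambda|x| .$$

\emph{Step 2: exponentially many oscillations.} Let $k\geq1$, $p=H^k(q)$ and $A_0=A-q$. On $A_0$ we have $H^k(q+x)=P_p\tilde H^k(x)$, and this function has at least $(2\lambda)^k$ crossings of $A$. By Observation~\ref{obs:cross}, $\tilde H^k$ maps each of them onto a crossing of $A$ by $P_p$, lying in $[-\lambda^k,\lambda^k]$. Since $P_p$ is $1$-Lipschitz, there are at most $2\lambda^k/|A|$ crossings of the latter kind. So one of them, say $D_0$, satisfies
$$N(\tilde H^k,A_0,D_0)\geq2^{k-1}|A| .$$

\emph{Step 3: transferring the oscillations to $f$.} Let $m$ and $Z_k$ be given by Lemma~\ref{lem:branch} for $H$. Choose $\eta>0$ with $\eta(m+\log_s\lambda)<\log2$, and let $\eps$ be given by Lemma~\ref{lem:few}. We may assume that $P_z(y)=z+y$ for all $z\in\Fix(f)$ and all $y\in W_z$ with $|y|\leq\eps$. Let $j$ be the least even integer with $s^{-j}\lambda^k<\eps/2$, so that $j=k\log_s\lambda+O(1)$. Put $A'=q+s^{-j}A_0$ and $D=p+s^{-j}D_0$. By \eqref{eq:lift},
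$$|H^k(A')|<\eps,\qquad N(H^k,A',D)\geq2^{k-1}|A|,\qquad f^j(D)=A .$$
Thus $f^{j+m_1}(D)=I$, with $m_1$ independent of $k$.

Choose $J\subset Z_k$ with $f^{mk}(J)=A'$, and let $B=H^k(J)$. Then $f^{mk}(B)=H^k(A')$ is shorter than $\eps$. Since $H^k$ is injective on $J$,
$$N(f^{mk},B,D)=N(f^{mk}H^k,J,D)=N(H^kf^{mk},J,D)\geq2^{k-1}|A| .$$
By Lemma~\ref{lem:few}, the left side is at most $e^{\eta(mk+j+m_1)}$. For large $k$ this contradicts the choice of $\eta$.
\end{proof}

\section{Classification of commuting maps}\label{sec:ritt}

In this section we prove the analogue of Ritt's theorem. A function $u$ has \emph{period $p$ on} a possibly unbounded interval $E$ if $u(x)=u(x+p)$ whenever both points lie in $E$. The first lemma is the real version of \cite[Lemma~8]{Krebs}.

\begin{lemma}\label{lem:glue}
If $u$ has period $p$ on $E$ and period $p'$ on $E'$, and $|E\cap E'|\geq p+p'$, then $u$ has period $p$ on $E\cup E'$. In particular, two functions on $\R$ with periods $p$ and $p'$ which agree on an interval of length $p+p'$ are equal.
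\end{lemma}

\begin{proof}
If $x,x+p\in E\cup E'$ do not both lie in $E$, then both lie in $E'$. Translate them by a multiple of $p'$ into $E\cap E'$. This does not change the values of $u$, and there the values agree. For the second claim, the first shows that both functions have period $p$ on $\R$.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
Let $f$ be a model map and let $g$ be a non-constant map commuting with $f$. Then at least one of the following holds.
\begin{itemize}
\item[(a)] $g^m=f^n$ for some $m\geq1$ and $n\geq0$.
\item[(b)] There is a surjective map $Q$ with $fQ=QT$ and $gQ=QT'$, where each of $T,T'$ has the form $T_k$ or $1-T_k$ for some $k\geq2$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $S=\{f^ag^b:a,b\geq0\}$, and let $t_\gamma$ be the slope of $\gamma\in S$. Call a ray \emph{good} if it has the property in Theorem~\ref{thm:ray}. Since $\tilde f^2$ is injective, $\tilde f$ is linear on every ray. Hence every $\tilde\gamma$ with $\gamma\in S$ maps good rays linearly onto good rays. Choose a minimal non-empty $S$-invariant set $\mathcal R$ of good rays. By commutativity, each $\gamma\in S$ permutes $\mathcal R$.

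Identify each ray $i\in\mathcal R$ isometrically with $[0,\infty)$, and let $P_i$ be the corresponding restriction of $P_q$. Then
\begin{equation}\label{eq:linear}
\gamma P_i(x)=P_{\gamma i}(t_\gamma x)\qquad(\gamma\in S,\ i\in\mathcal R,\ x\geq0).
\end{equation}
There is $\delta>0$ such that every $P_i$ is an isometry on $[0,\delta]$. Since $f$ is leo, $P_i([x,\infty))=I$ for every $x$. Choose $r\geq1$ such that $f^r$ and $g^r$ fix every element of $\mathcal R$.

If $t^a=s^b$ with integers $a\geq1$ and $b\geq0$, then $g^{ra}P_i=f^{rb}P_i$, and (a) holds. So assume that $t>1$ and that $\log t/\log s$ is irrational. Let $\mu_1<\mu_2<\cdots$ enumerate the numbers $s^{ra}t^{rb}$ with $a,b\geq0$. The positive multiples of $\log t/\log s$ are dense modulo one, so $\mu_{n+1}/\mu_n\to1$. By \eqref{eq:linear},
\begin{equation}\label{eq:scale}
P_j(x)=P_i(y)\quad\Longrightarrow\quad P_j(\mu_nx)=P_i(\mu_ny).
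\end{equation}

\emph{Step 1: local symmetries.} We claim that for all $i,j\in\mathcal R$ and $\sigma=\pm1$ there are an interval $E\subset(\delta,\infty)$ and $b\in\R$ such that $\sigma E+b\subset(0,\delta)$ and
\begin{equation}\label{eq:local}
P_j(x)=P_i(\sigma x+b)\qquad(x\in E).
\end{equation}
On compact sets $P_j$ is a rescaled iterate of $f$. So by (M2) it is an isometry near almost every point. It crosses $P_i([0,\delta])$ in both directions beyond $\delta$. As $P_j$ is Lipschitz, the interior of each such crossing contains an interval on which $P_j$ is an isometry with the direction of that crossing. One of the two directions gives \eqref{eq:local} with the prescribed sign.

\emph{Step 2: periodicity.} Take $j=i$ and $\sigma=1$, so that $b\neq0$. By \eqref{eq:scale}, $P_i(x)=P_i(x+\mu_nb)$ on $\mu_nE$. Comparing this for $n$ and $n+1$, we see that $P_i$ has period $p_n=|b|(\mu_{n+1}-\mu_n)$ on $E_n=\mu_nE\cap\mu_{n+1}E$. Now $p_n=o(\mu_n)$, while $|E_n\cap E_{n+1}|=(1+o(1))\mu_n|E|$. By Lemma~\ref{lem:glue} and induction, $P_i$ is periodic on a half-line. Let $Q_i\colon\R\to I$ be the periodic function which agrees with $P_i$ there. It is continuous and onto. By Lemma~\ref{lem:glue}, \eqref{eq:linear} holds for the functions $Q_i$ on all of $\R$.

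\emph{Step 3: the tent maps.} Apply \eqref{eq:scale} to \eqref{eq:local} with $n$ large, and use Lemma~\ref{lem:glue} once more. For all $i,j$ and $\sigma$ we obtain $b'$ with $Q_j(x)=Q_i(\sigma x+b')$ on $\R$. Fix $i$. The case $j=i$, $\sigma=-1$ shows that an affine reparametrization $Q$ of $Q_i$ is even and has least period $2$. The case $\sigma=1$, together with \eqref{eq:linear}, gives numbers $\beta_\gamma$ with
$$\gamma Q(x)=Q(t_\gamma x+\beta_\gamma)\qquad(\gamma\in S,\ x\in\R).$$
The left side has period $2$, so $t_\gamma\in\N$. It is also even, so $Q(2\beta_\gamma+x)=Q(-x)=Q(x)$, and $\beta_\gamma\in\Z$. Since $Q(x)=Q(\dist(x,2\Z))$, the restriction of $Q$ to $I$ satisfies (b).
\end{proof}

\begin{theorem}\label{thm:ritt}
Let $f$ be a leo map which is smooth or piecewise monotone, and let $g$ be a non-constant map commuting with $f$. Then (a) or (b) of Proposition~\ref{prop:dichotomy} holds. After a change of coordinates depending only on $f$, both maps are Lipschitz with constant slope. If $f$ is piecewise monotone, then both are piecewise linear in these coordinates.
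\end{theorem}

\begin{proof}
Combine Theorem~\ref{thm:model}, Lemma~\ref{lem:slope} and Proposition~\ref{prop:dichotomy}. For the last claim, $g$ is affine on the interval $Z_1$ from Lemma~\ref{lem:branch}. So $gf^m=f^mg$ is piecewise linear on $Z_1$. Since $f^m$ is piecewise linear and maps $Z_1$ onto $I$, the map $g$ is piecewise linear.
\end{proof}

\begin{example}
In contrast with Ritt's theorem, the semi-conjugacy in (b) cannot always be replaced by a conjugacy. Let $u$ be the piecewise linear map with values $0,\frac12,0,\frac12,1$ at $0,\frac14,\frac12,\frac34,1$, so that $T_2u=T_4$. The maps $f=uT_2$ and $g=uT_6$ commute, since $fg=uT_{24}=gf$. The map $f$ is leo, since $f^n=uT_4^{n-1}T_2$. The slopes are $4$ and $12$, so (a) fails, while (b) holds with $Q=u$. But $f$ is not open, so it is not conjugate to $T_k$ or $1-T_k$.
\end{example}

\section{Common fixed points}\label{sec:fixed}

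In this section we show that both alternatives of Proposition~\ref{prop:dichotomy} give a common fixed point, and then reduce the general case to the leo case. We use two classical theorems. Every chainable continuum, in particular every subcontinuum of an inverse limit of intervals, has the fixed point property (Hamilton \cite{Hamilton}). If a homeomorphism of prime order $p$ acts on a finite-dimensional compact metric space with the mod $p$ \v Cech cohomology of a point, then its fixed point set also has the mod $p$ cohomology of a point (Smith; see \cite[Section~III.7]{Bredon}).

\begin{proposition}\label{prop:fixed}
Commuting maps $f,g$ which satisfy (a) or (b) of Proposition~\ref{prop:dichotomy} have a common fixed point.
\end{proposition}

\begin{proof}
Assume (a), and let $X=\underleftarrow{\lim}\{I,fg\}$. Acting coordinatewise, $f$ and $g$ induce commuting maps of $X$. Their composition is the shift homeomorphism, so both are homeomorphisms. By (a), the group they generate has rank at most one. It is therefore generated by a finite abelian group $\Gamma$ and one more element $v$.

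Every subcontinuum of $X$ has the \v Cech cohomology of a point. So if $\Gamma$ is non-trivial, the fixed point set of an element of prime order is a non-empty invariant subcontinuum, on which $\Gamma$ acts through a smaller group. By induction, the points fixed by $\Gamma$ form a non-empty subcontinuum. It is $v$-invariant and thus contains a fixed point of $v$. Any coordinate of this point is fixed by $f$ and $g$.

Assume (b). If $T$ and $T'$ both have an odd number of laps, then both fix $1/2$, and $Q(1/2)$ is a common fixed point. Suppose instead that, say, $T$ has an even number of laps. The set $Y=Q(\{0,1\})$ is invariant under $f$ and $g$, and $f(Y)$ is a single point $z\in Y$. Then $f(z)=z$ and $g(z)=gf(z)=fg(z)=z$.
\end{proof}

The next lemma holds for arbitrary continuous maps.

\begin{lemma}\label{lem:reduce}
Suppose that two commuting maps have no common fixed point. Then their restrictions to some common invariant interval have a simultaneous monotone factor $(f,g)$ without a common fixed point, for which there is an interval $K$ with the following properties. Here $S=\{f^ag^b:a,b\geq0\}$.
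\begin{itemize}
\item[(E1)] $\gamma(K)\supset K$ for all $\gamma\in S$, and $\bigcup_{\gamma\in S}\gamma(K)\supset(0,1)$.
\item[(E2)] For every interval $J$ there is $\gamma\in S$ with $\gamma(J)\supset K$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S_0$ be the semigroup generated by the two given maps and the identity. By Zorn's lemma there is a minimal non-empty closed connected $S_0$-invariant set. It is not a point, so we may assume that it is $I$.

The fixed point set of each of the two maps is $S_0$-invariant, and one of these sets misses $0$. So there is a minimal non-empty closed $S_0$-invariant set $M$ with $0\notin M$. Its convex hull $K$ is an interval, and $K\neq I$. By commutativity and minimality $\gamma(M)=M$, so $\gamma(K)\supset K$ for all $\gamma\in S_0$. The intervals $\gamma(K)$ thus form a directed family. Their union $U$ is connected and invariant, and hence dense.

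Call an interval $J$ \emph{essential} if $\gamma(J)\supset K$ for some $\gamma\in S_0$. For any $\gamma\in S_0$, the interval $J$ is essential if and only if $\gamma(J)$ is. We claim that $U$ contains two disjoint essential intervals. Otherwise the intersection $Z$ of all essential intervals in $U$ is non-empty, closed, connected and contained in $K$. Let $J\subset U$ be essential and let $\gamma\in S_0$. For some $\gamma'$ we have $J\subset\gamma'(K)\subset\gamma\gamma'(K)$. So $J=\gamma(J')$ for an interval $J'\subset U$, which is then essential. Hence $\gamma(Z)\subset J$. It follows that $Z$ is invariant, which contradicts the minimality of $I$ and proves the claim.

Every essential interval has an image containing these two intervals. So it contains two, and hence arbitrarily many, disjoint essential intervals. Write $x\sim y$ if $x=y$ or if the interval between $x$ and $y$ is not essential. This relation is transitive, since one of two disjoint essential intervals misses any given point. Its classes are connected. They are closed, since an essential interval contains an essential one in its interior. The set $K$ is not contained in a class, so the classes are the fibres of a non-decreasing surjective map $\varphi$.

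The elements of $S_0$ map classes into classes, and so the two maps induce commuting maps $f,g$. A common fixed point of $f$ and $g$ would give an invariant class, contrary to the minimality of $I$. The interval $\varphi(K)$ satisfies (E1) and (E2).
\end{proof}

\begin{lemma}\label{lem:leo}
Let $f,g$ be as in Lemma~\ref{lem:reduce}, and assume that $f$ is a monotone factor of a smooth or piecewise monotone map. Then $f$ is leo.
\end{lemma}

\begin{proof}
\emph{Step 1: Lemma~\ref{lem:tame} applies to $f$ and its iterates.} If $\gamma(J)\supset K$, then $\gamma f^n(J)\supset K$ for all $n$. By uniform continuity of $\gamma$,
\begin{equation}\label{eq:noshrink}
\inf_n|f^n(J)|>0\qquad\text{for every interval }J.
\end{equation}
If $f^n$ were the identity on an interval $J$, it would be the identity on every $\gamma(J)$, and so on $I$. Then $f$ would be the identity or a decreasing homeomorphism. In both cases $f$ and $g$ would have a common fixed point.

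\emph{Step 2: a horseshoe.} The finite set $\Fix(f)$ is $g$-invariant. So it contains a $g$-periodic point $q$, of some period $r\geq2$. Let $W$ be the increasing union of the intervals $f^{2n}(A_q)$. Every point of $W$ is an image, under an iterate of $f^2$, of points of $A_q$ arbitrarily close to $q$. If $\gamma\in S$ fixes $q$, then $\gamma(x)\in A_q$ for all $x\in A_q$ close to $q$, as in the derivation of \eqref{eq:lift}. Hence $\gamma(W)\subset W$. Choose $\gamma$ with $\gamma(A_q)\supset K$. For every $\gamma'\in S$ the map $(\gamma\gamma')^r$ fixes $q$, and so
$$W\supset(\gamma\gamma')^r(A_q)\supset\gamma'(K).$$
By (E1), $Y=I\setminus W\subset\{0,1\}$.

Suppose that $Y\neq\emptyset$. Since $f$ is onto and $f^{-2}(Y)\subset Y$, we have $f^{-4}(y)=\{y\}$ for $y\in Y$. By Lemma~\ref{lem:tame} applied to $f^4$, the map $f^8$ moves the points near $y$ away from $y$. So removing small enough neighbourhoods of the points of $Y$ leaves an $f^8$-invariant interval containing $A_q$. This interval contains $W$, which is a contradiction.

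Thus $f^{2n}(A_q)=I$ for large $n$. The same holds at $g(q)\neq q$, and we may take $A_q$ and $A_{g(q)}$ disjoint. By (F1), $\htop(f)>0$. Moreover, some iterate of $f$ maps three disjoint intervals onto $I$. The middle one, say $J_0$, lies in $(0,1)$. By (E1) and (E2),
\begin{equation}\label{eq:onto}
\text{every interval is mapped onto $I$ by some element of $S$.}
\end{equation}

\emph{Step 3: transitivity.} Choose $\eps>0$ with $h^*(f,\eps)<\htop(f)$. Let $L$ be an interval with $f^n(L)\subset L$. By \eqref{eq:onto}, $f^n$ is a factor of $f^n|_L$. So the entropy of $f$ on $L$ equals $\htop(f)$, and some iterate of $L$ has length at least $\eps$.

Now let $J$ be any interval. By \eqref{eq:noshrink}, $f^a(J)$ meets $f^{a+n}(J)$ for some $a\geq0$ and $n\geq1$. The closure of $\bigcup_kf^{a+kn}(J)$ is then an interval $L$ as above. Hence the closure of the orbit of $J$ is a finite union of intervals, and it contains an interval of length $\eps$.

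By Zorn's lemma there is a set $\Omega$ which is minimal among the closed $f$-invariant sets containing an interval of length $\eps$. By the previous paragraph, every interval in $\Omega$ has a dense orbit in $\Omega$, and $\Omega$ is a finite union of intervals. So the first return map $f^n$ to a component of $\Omega$ is transitive. By \eqref{eq:onto}, its factor $f^n\colon I\to I$ is transitive, and therefore so is $f$.

A transitive interval map with at least two fixed points is mixing, and then the large iterates of any interval contain any given compact subset of $(0,1)$; see \cite[Chapter~2]{Ruette}. In particular they contain $J_0$. Hence $f$ is leo.
\end{proof}

\begin{theorem}\label{thm:fixed}
Let $f$ be a smooth or piecewise monotone map. Then every continuous map commuting with $f$ has a common fixed point with $f$.
\end{theorem}

\begin{proof}
Assume the contrary, and pass to the pair given by Lemma~\ref{lem:reduce}. Its first map is leo by Lemma~\ref{lem:leo}, and so is conjugate to a model map by Theorem~\ref{thm:model}. Its second map is not constant, by (E1). Propositions~\ref{prop:dichotomy} and~\ref{prop:fixed} give a common fixed point of this pair, which is a contradiction.
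\end{proof}

Infinite smoothness was used only through (F2), but this fails for $C^r$ maps with $r$ finite, and we used it in Lemmas~\ref{lem:few} and~\ref{lem:leo} and in the appendix.

\begin{question}\label{q:finite}
Let $1\leq r<\infty$. Does every $C^r$ map have a common fixed point with every continuous map commuting with it?
\end{question}

\appendix

\section{Constant slope coordinates in the smooth case}\label{app}

Here we finish the proof of Theorem~\ref{thm:model}. We first recall the unstable manifold theorem for interval maps (see \cite{Led2}), with its short proof.

\begin{lemma}\label{lem:pesin}
Let $F$ be a $C^2$ map with an ergodic measure of positive entropy. For almost every backward orbit $(x_n)$ in its natural extension, some neighbourhood of $x_0$ has a monotone pull-back along $(x_n)$.
\end{lemma}

\begin{proof}
By Ruelle's inequality \cite{Ruelle} the Lyapunov exponent $\chi$ is positive, so $\log|F'|$ is integrable. By the ergodic theorem, for almost every $(x_n)$ there is $C>0$ with
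$$|(F^n)'(x_n)|\geq Ce^{3n\chi/4},\qquad|F'(x_n)|\geq Ce^{-n\chi/4}\qquad(n\geq1).$$
Extend $F$ to a $C^2$ function on a neighbourhood of $I$. For small $\delta$, the oscillation of $\log|F'|$ on the $\delta e^{-n\chi/2}$-neighbourhood of $x_n$ is $O(\delta e^{-n\chi/4})$, which is summable. By induction, a small enough neighbourhood of $x_0$ pulls back diffeomorphically, with bounded distortion, to intervals inside these neighbourhoods. If one of these intervals is not contained in $I$, then neither is any later one, and $x_n$ approaches $\{0,1\}$. This has probability zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model} in the smooth case]
Let $\varphi F=f\varphi$, with $F$ smooth and $f$ leo. We must find coordinates in which (M1)--(M3) hold. Put $\log s=\htop(f)\in(0,\infty)$.

\emph{Step 1: monotone pull-backs.} By (M4) and (F2), $f$ has an ergodic measure $\mu$ of maximal entropy, and $\mu$ has no atoms. It lifts to an ergodic measure for $F$ of positive entropy, to which Lemma~\ref{lem:pesin} applies. Only countably many fibres of $\varphi$ are non-degenerate, and $f$ is constant on no interval. So the pull-backs descend, and the conclusion of Lemma~\ref{lem:pesin} holds for $f$ and $\mu$.

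Let $q\in\Fix(f)$. The closed sets $f^{-n}(q)$ are forward invariant and $\mu$-null, and they increase to a dense set. Hence there is an interval $K\subset(0,1)$, whose interior is a gap of one of these sets, such that
$$E=\{(x_n):x_0\in\Int K,\ K\text{ has a monotone pull-back along }(x_n)\}$$
has positive measure in the natural extension. The orbits of the ends of $K$ avoid $\Int K$. Therefore, if two branches over $K$ overlap, the one of higher order is contained in the other. This includes $K$ itself, as the branch of order $0$.

\emph{Step 2: counting branches.} Call a branch over $K$ of positive order \emph{primitive} if it lies in $K$, but in no branch over $K$ of smaller positive order contained in $K$. Let $J_i$ be the primitive branches and $\tau_i$ their orders. They do not overlap, and every branch over $K$ contained in $K$ is, in a unique way, a concatenation of primitive ones. If $M_n$ is the number of such branches of order $n$, then
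$$\sum_{n\geq0}M_nz^n=\Big(1-\sum_iz^{\tau_i}\Big)^{-1}$$
as formal power series. By (F1) we have $M_n\leq s^n$, and so $\sum_is^{-\tau_i}\leq1$.

Let $(x_n)\in E$ first return to $E$ at time $\tau$. Then $x_0$ lies in a branch over $K$ of order $\tau$, contained in $K$. This branch is primitive: a branch in $K$ of smaller positive order containing it would give an earlier return to $E$. So the sets $\{x_0\in J_i\}$ partition $E$ up to a null set, and the return time on the $i$-th set is $\tau_i$. This partition generates for the first return map, because branches of large order are short.

Let $p_i$ be the conditional probabilities of these sets. By Kac's lemma $\sum p_i\tau_i<\infty$, and by Abramov's formula the first return map has entropy $\log s\sum p_i\tau_i$. This entropy is at most $-\sum p_i\log p_i$. Jensen's inequality now gives
$$0\leq\sum_{p_i>0}p_i\log\frac{s^{-\tau_i}}{p_i}\leq\log\sum_{p_i>0}s^{-\tau_i}\leq0 .$$
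Thus $p_i=s^{-\tau_i}$ for all $i$, so that
\begin{equation}\label{eq:renewal}
\sum_is^{-\tau_i}=1,\qquad\sum_i\tau_is^{-\tau_i}<\infty .
\end{equation}
By the renewal theorem, $s^{-n}M_n$ has a positive limit along the multiples of $\gcd(\tau_i)$. Fix $m$ with $f^m(K)=I$. It follows that there is $c_0>0$ with
\begin{equation}\label{eq:count}
N(f^n,K,I)\geq c_0s^n\qquad\text{for all large }n.
\end{equation}

\emph{Step 3: the coordinate.} By (F1), $N(f^n,I,I)\leq s^n$. Let $\nu(J)$ be the value of a fixed Banach limit on the sequence $s^{-n}N(f^n,J,I)$. Splitting an interval in two loses at most one crossing, so $\nu$ is finitely additive on intervals. Also $\nu(f(J))\leq s\nu(J)$, with equality if $f$ is injective on $J$. By \eqref{eq:count} and the leo property, $\nu(J)>0$ for every interval $J$.

By \eqref{eq:renewal}, the concatenations of $l$ primitive branches have total $\nu$-mass $\nu(K)$, and each has mass at most $s^{-l}\nu(K)$. Finitely many of them carry almost all the mass, and a short enough interval meets at most two of these. So short subintervals of $K$ have uniformly small mass. Since $f^m$ is constant on no interval, every short interval in $I$ is the $f^m$-image of a short interval in $K$. Hence all short intervals have uniformly small mass, and $x\mapsto\nu([0,x])/\nu(I)$ is a homeomorphism of $I$. We use it as the new coordinate.

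In this coordinate $f$ is $s$-Lipschitz, and it is affine with slope $\pm s$ on every interval on which it is injective. For each $l$, the concatenations of $l$ primitive branches cover almost all of $K$. The Lipschitz map $f^m$ sends null sets to null sets, and branches of order $n>m$ to branches of order $n-m$. This gives (M2), and hence (M1).

Finally, by (M2) and the Vitali covering theorem, every interval $J$ contains finitely many disjoint branches over $K$ of total length at least $|J|/2$. Such a branch of order $j$ has length $s^{-j}|K|$. By \eqref{eq:count}, it contains at least $c_0s^{n-j}$ crossings of $I$ by $f^n$ when $n$ is large. So (M3) holds with $c=c_0/(2|K|)$.
\end{proof}

\end{document}
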